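\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}
\def\p{\partial}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Hamiltonian structure of elliptic families of solutions\\ to the constrained Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equations of motion for poles of generic elliptic families of solutions to the constrained Toda hierarchy are Hamiltonian, for any number of poles. This answers a question of Zabrodin. The Hamiltonian is local, and the Hamiltonian operator can be chosen from an explicit infinite family of compatible nonlocal operators. We also construct infinitely many commuting local flows and integrals in involution, and show that the continuum limit is Hamiltonian.
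\end{abstract}

\tableofcontents

\section{Introduction}

The constrained Toda hierarchy of Krichever and Zabrodin \cite{KZ21} is the reduction of the Toda lattice hierarchy \cite{UT84} in which the two Lax operators are adjoint to each other. It is a difference counterpart of the CKP hierarchy \cite{KZ21a}.

It has been known since \cite{AMM77} that poles of elliptic solutions to soliton equations form interesting dynamical systems. The KP equation leads to the Calogero--Moser system \cite{K80}, and the Toda lattice to the Ruijsenaars--Schneider system \cite{KZ95}. For {\it elliptic families}, which are double-periodic in an additional variable $\lambda$, the poles become fields. In this way one obtains the field Calogero--Moser \cite{AKV02} and Ruijsenaars--Schneider \cite{ZZ21} models. Both are Hamiltonian with canonical brackets, and the $r$-matrix structure of the latter was found in \cite{MZ25}.

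Zabrodin \cite{Z22} derived the equations for poles of elliptic families in the constrained Toda hierarchy, considered their continuum limit, and asked whether these equations are Hamiltonian. The difficulty is that they are of first order in time. There are no momenta, so the poles themselves must have nonzero brackets. Later work gave the pole equations for the constraint of type B \cite{PZ23} and for the matrix CKP equation \cite{Z26}, but to our knowledge the question has remained open.

Here we answer it in the affirmative. The equations of \cite{Z22} contain an auxiliary function $g$. We express it through the positions $\lambda_i^n$ of the poles at the lattice sites $n$, and show that the equations take the form $\dot\lambda_i^n=\{\lambda_i^n,H\}$ with
\beq\label{main}
H=\frac12\sum_n\log g_n,\qquad
\{\lambda_i^m,\lambda_j^n\}={\rm sgn}(m-n)\sum_{s=1}^r c_s\,
T_{mn}(\mu_s)_{ij}\,T_{nm}(\mu_s)_{ji}.
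\eeq
Here $T_{mn}(z)$ is a product of elliptic Cauchy matrices, the points $\mu_s$ are generic, and the constants $c_s$ obey $\sum_s c_s=0$ and one normalization condition. The bracket is the kernel of a rational pseudo-difference operator. As usual for such operators, the Hamiltonian property is understood in terms of Dirac structures \cite{Dorfman,DSK} (see also \cite{CMW}); the definition is given in section 4.1. The main results are Theorems \ref{t:op} and \ref{t:main}, and Theorem \ref{t:cont} for the continuum limit.

Several ingredients are borrowed. Our Lax matrix is a gauge transform of the one contained in \cite{Z22}, and a logarithmic Hamiltonian appears for the unconstrained chain in \cite{ZZ21}. The involution of the spectral parameter extends the one found in \cite{KZ21} for the many-body system. Labelling Hamiltonian structures by differentials on the curve of the spectral parameter is an idea from the Krichever--Phong theory, see \cite{K01,K03}. Nonlocal brackets with a sign kernel are studied in \cite{MN}, and the formal diagonalization in section 3.3 is standard \cite{FT}.

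\section{Elliptic families}

\subsection{Equations for the poles}

The first linear problem of the constrained Toda hierarchy is
$$
\p_t\Psi(x)=\Psi(x+\eta)+\frac12\,\p_t\log\frac{\tau(x+\eta)}{\tau(x)}\,\Psi(x)
-\frac{\tau(x+\eta)\tau(x-\eta)}{\tau^2(x)}\,\Psi(x-\eta),
$$
where $t=t_1$. Let $\sigma,\zeta,\wp$ be the Weierstrass functions for the periods $2\omega_1,2\omega_2$. Up to an exponential factor, the tau-function of an elliptic family is
\beq\label{tau}
\Theta({\bf V}_0x/\eta+{\bf V}_1t+{\bf W}\lambda+{\bf Z})
=f(x,t)\,e^{\gamma_1\lambda+\gamma_2\lambda^2}\prod_{i=1}^N\sigma(\lambda-\lambda_i(x,t)),
\eeq
where $\Theta$ is a Riemann theta-function and $\gamma_1,\gamma_2$ are constants. We take $N\ge2$, put $\lambda_i^n=\lambda_i(x_0+n\eta,t)$, and introduce column vectors $\alpha^n,\beta^n$ by
\beq\label{ab}
(\alpha_i^n)^2=\frac{\prod_j\sigma(\lambda_i^n-\lambda_j^{n-1})}{\prod_{j\ne i}\sigma(\lambda_i^n-\lambda_j^n)},
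\qquad
(\beta_i^n)^2=-\frac{\prod_j\sigma(\lambda_i^n-\lambda_j^{n+1})}{\prod_{j\ne i}\sigma(\lambda_i^n-\lambda_j^n)}.
\eeq
The main result of \cite{Z22} states that
\beq\label{Z}
\dot\lambda_i^n=2g_n^{1/2}\,\alpha_i^n\beta_i^n
\eeq
for some functions $g_n(t)$ and a suitable choice of the square roots.

\subsection{Closed form of the equations}

Under $\lambda\to\lambda+2\omega_a$ the left hand side of (\ref{tau}) is multiplied by the exponential of an affine function of $x,t,\lambda$. Comparison with the right hand side shows, as in \cite{AKV02,ZZ21}, that
$$
\sum_i\lambda_i^n=n\kappa+\gamma t+{\rm const}
$$
with constants $\kappa,\gamma$. We consider the generic case, in which {\it $\kappa$ is not in the period lattice and $\gamma\ne0$}. Summing (\ref{Z}) over $i$ gives $2g_n^{1/2}=\gamma/(\alpha^n,\beta^n)$, where $(\alpha,\beta)=\sum_i\alpha_i\beta_i$. After rescaling the time and passing to the center of mass frame, we get
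\beq\label{eom}
\dot\lambda_i^n=\frac{\alpha_i^n\beta_i^n}{(\alpha^n,\beta^n)}-\frac1N,
\qquad \sum_i\lambda_i^n=n\kappa .
\eeq

The phase space consists of the sequences $\lambda^n$ with these sums, together with a choice of the square roots. We require that the $\sigma$-factors in (\ref{ab}) and the products $(\alpha^n,\beta^n)$ do not vanish. Tangent vectors $v=(v^n)$ and covectors $\xi=(\xi^n)$ are written as sequences of traceless diagonal matrices, with the pairing $\sum_n\tr(\xi^nv^n)$. A quantity $f_n$ is called {\it local} if it is a fixed analytic function of the variables at a bounded distance from the site $n$.

\section{Zero curvature representation}

\subsection{The Lax matrix}

Put $\bar z=-z-\kappa$, and $F^*(z)=F(\bar z)^{T}$ for a matrix function $F$. Define
\beq\label{L}
L_n(z)_{ij}=\alpha_i^{n+1}\,\phi(\lambda_i^{n+1}-\lambda_j^n,z)\,\beta_j^n,
\qquad \phi(u,z)=\frac{\sigma(u+z)}{\sigma(u)\sigma(z)}.
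\eeq
Modulo periods, the only pole of $L_n$ is $z=0$. It is simple, with residue $\alpha^{n+1}(\beta^n)^T$. The constraint is reflected in the identity
\beq\label{orth}
L_n^*(z)L_n(z)=1 .
\eeq

To prove it, let $\tau_n(\lambda)=\prod_j\sigma(\lambda-\lambda_j^n)$. For generic $z$, a double-Bloch function of $\lambda$ with multipliers $e^{2\zeta(\omega_a)z}$ and simple poles $\lambda_j^n$ equals $\sum_jr_j\phi(\lambda-\lambda_j^n,z)$, where $r_j$ are its residues. Multiplication by $\tau_n/\tau_{n+1}$ moves the poles to $\lambda_i^{n+1}$ and replaces $z$ by $z+\kappa$. This map and its inverse act on the residues by the matrices
$$
(\alpha_i^{n+1})^2\phi(\lambda_i^{n+1}-\lambda_j^n,z),\qquad
-(\beta_j^n)^2\phi(\lambda_j^n-\lambda_i^{n+1},z+\kappa).
$$
Since $\phi(-u,-z)=-\phi(u,z)$, we obtain (\ref{orth}). It is a form of the classical inversion formula for elliptic Cauchy matrices.

We shall use two further facts.

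(a) By (\ref{orth}), $L_n^{-1}$ is regular at $z=0$. Expanding $L_nL_n^{-1}=L_n^{-1}L_n=1$ there, we see that $L_n^{-1}(0)$ has rank $N-1$, with right kernel spanned by $\alpha^{n+1}$ and left kernel spanned by $(\beta^n)^T$.

(b) We have $\tau_{n-1}/\tau_n=\sum_i(\alpha_i^n)^2\phi(\lambda-\lambda_i^n,\kappa)$. So for fixed $\lambda^n$ the direction of $\alpha^n$ locally determines $\lambda^{n-1}$. Hence this direction fills an open subset of $\mathbb{CP}^{N-1}$ as $\lambda^{n-1}$ varies. The same holds for $\beta^n$ as $\lambda^{n+1}$ varies.

The transition matrices are $T_{mn}=L_{m-1}\cdots L_n$ for $m>n$, $T_{nn}=1$ and $T_{nm}=T_{mn}^{-1}$.

\subsection{Variations of the Lax matrix}

At a given site, put $K_{ij}(z)=\phi(\lambda_i-\lambda_j,z)$ for $i\ne j$ and $K_{ii}(z)=\zeta(z)$, so that $K(-z)=-K(z)^T$. For a matrix $\Xi$ and a point $\mu$, set
\beq\label{MY}
\begin{aligned}
M_\mu[\Xi](z)&=\tfrac12\bigl(K(z-\mu)\circ\Xi+K(z-\bar\mu)\circ\Xi^T\bigr),\\
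Y_\mu[\Xi](z)&=\tfrac12\bigl(K(z-\mu)\circ\Xi-K(z-\bar\mu)\circ\Xi^T\bigr),
\end{aligned}
\eeq
where $\circ$ is the entrywise product. Equivalently, $M=(R-R^*)/2$ and $Y=(R+R^*)/2$ with $R=K(z-\mu)\circ\Xi$. Writing out the traces, one finds
\beq\label{rec}
\tr\bigl(\Xi\,M_\nu[\Omega](\mu)\bigr)=-\tr\bigl(\Omega\,Y_\mu[\Xi](\nu)\bigr)
\eeq
for any matrices $\Xi,\Omega$. We write $\diag F$ for the diagonal part of $F$.

\begin{lemma}\label{l:link}
Let $\mu\ne0,-\kappa$ modulo periods, and let $\Xi_{n+1}L_n(\mu)=L_n(\mu)\Xi_n$. For $m=n,n+1$ form $M_m=M_\mu[\Xi_m]$ and $Y_m=Y_\mu[\Xi_m]$ at the site $m$. Let $a^m,b^m$ be the diagonal matrices with entries
$$
a_i^m=(Y_m(0)\alpha^m)_i/\alpha_i^m,\qquad b_i^m=(Y_m(0)^T\beta^m)_i/\beta_i^m .
$$
Then, for the variation $\delta\lambda^m=\diag\Xi_m$,
\begin{gather}
\delta L_n=M_{n+1}L_n-L_nM_n,\label{l1}\\
(Y_{n+1}-a^{n+1})L_n=L_n(Y_n-b^n).\label{l2}
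\end{gather}
Moreover, for every traceless variation $\delta'$,
\beq\label{l3}
\tr\bigl(\Xi_nL_n^{-1}(\mu)\,\delta'L_n(\mu)\bigr)=\tr(b^n\delta'\lambda^n)-\tr(a^{n+1}\delta'\lambda^{n+1}).
\eeq
\end{lemma}

\begin{proof}
Write $L=L_n$, $\alpha=\alpha^{n+1}$, $\beta=\beta^n$. The variation $\delta$ preserves $\kappa$, because $\tr\Xi_n=\tr\Xi_{n+1}$. Consider
$$
\Delta=R_{n+1}L-LR_n-\delta L .
$$
Its pole at $\mu$ cancels. Under $z\to z+2\omega_a$, the entry $L_{ij}$ is multiplied by $e^{2\zeta(\omega_a)(\lambda_i^{n+1}-\lambda_j^n)}$. The entries $(R_{n+1}L-LR_n)_{ij}$ and $\delta L_{ij}$ acquire the same multiplier, after the addition of the same term $2\zeta(\omega_a)(\delta\lambda_i^{n+1}-\delta\lambda_j^n)L_{ij}$. Thus $\Delta_{ij}/L_{ij}$ is an elliptic function with at most one simple pole, hence a constant.

The residue of $\Delta$ at $0$ has the form $p\beta^T+\alpha q^T$, so this constant equals $p_i/\alpha_i+q_j/\beta_j$. Therefore
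$$
R_{n+1}L-LR_n=\delta L+D_1L+LD_2
$$
with diagonal matrices $D_1,D_2$ independent of $z$. Apply $*$ and multiply by $L$ on both sides. By (\ref{orth}),
$$
R_{n+1}^*L-LR_n^*=-\delta L+D_1L+LD_2 .
$$
The half-difference of these equations is (\ref{l1}). Their half-sum is (\ref{l2}), since its residue at $0$ gives $(D_1)_{ii}+(D_2)_{jj}=a_i^{n+1}-b_j^n$.

To prove (\ref{l3}), apply (\ref{l1}) to the pair $\Omega$, $L(\nu)\Omega L^{-1}(\nu)$ with a constant matrix $\Omega$, and take the residue at $\nu=0$. We obtain
\beq\label{var}
\delta'L=M_0[\alpha p^T]\,L\qquad\mbox{for}\quad \delta'\lambda^n=0,\quad\delta'\lambda_i^{n+1}=\alpha_ip_i .
\eeq
Here $p^T=\beta^T\Omega L^{-1}(0)$ is, by (a), an arbitrary vector with $(p,\alpha)=0$. The pair $L^{-1}(\nu)\Omega L(\nu)$, $\Omega$ gives in the same way
$$
\delta'L=-L\,M_0[q\beta^T]\qquad\mbox{for}\quad \delta'\lambda_j^n=q_j\beta_j,\quad\delta'\lambda^{n+1}=0,
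$$
with an arbitrary $q$ such that $(q,\beta)=0$. These two kinds of variations span all traceless ones. By (\ref{rec}), the left hand side of (\ref{l3}) equals $-p^TY_{n+1}(0)\alpha$ for the first kind and $\beta^TY_n(0)q$ for the second, as required.
\end{proof}

The identities of the lemma are linear in $\Xi$ and meromorphic in $\mu$. So they also hold for formal Laurent series $\Xi(\mu)$ at $\mu=0$. For such a series put
$$
{\sf M}(\Xi)(z)=\res_{\mu=0}M_\mu[\Xi(\mu)](z).
$$
This matrix has poles only at $0$ and $-\kappa$, and $2{\sf M}(\Xi)(z)-\Xi(z)$ is regular at $z=0$.

Call an elliptic function {\it odd} if $f(\bar z)=-f(z)$. An odd function has equal residues at $\mu$ and $\bar\mu$. If $M,M'$ are combinations of matrices $M_\mu[\,\cdot\,]$ or ${\sf M}(\cdot)$ at one site, then
\beq\label{odd}
\diag[M,M']\quad\mbox{is elliptic and odd}.
\eeq
Indeed, only the elliptic products $M_{ij}M'_{ji}$ with $i\ne j$ occur in it, and $M^*=-M$, $M'^*=-M'$. In particular, $\diag[{\sf M}(\Xi),{\sf M}(\Omega)]$ has zero residue at $0$. Since $[2{\sf M}(\Xi)-\Xi,\,2{\sf M}(\Omega)-\Omega]$ is regular there, we get an identity of the modified Yang--Baxter type:
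\beq\label{YB}
\res_{z=0}\diag\bigl([{\sf M}(\Xi),\Omega]-[{\sf M}(\Omega),\Xi]\bigr)=\tfrac12\res_{z=0}\diag[\Xi,\Omega].
\eeq

\subsection{Higher flows and integrals of motion}

There are unique formal power series $\psi_n=\alpha^n+O(z)$ and $w_n=(\alpha^n,\beta^n)+O(z)$ such that
$$
zL_n(z)\psi_n=w_n\psi_{n+1},\qquad (\psi_n)_1=\alpha_1^n .
$$
Indeed, these equations express $w_n$ and $\psi_{n+1}$ through $\psi_n$. A change of $\psi_n$ of order $z^k$ changes $zL_n\psi_n$ in this order only by a multiple of $\alpha^{n+1}$, so it changes $\psi_{n+1}$ only by $O(z^{k+1})$. The coefficients are therefore found recursively, and the $k$th coefficient of $\psi_n$ depends on $\lambda^{n-k-1},\ldots,\lambda^n$. In the same way one constructs $\chi_n=\beta^n+O(z)$ with $\chi_{n+1}^TL_n$ proportional to $\chi_n^T$. Its $k$th coefficient depends on $\lambda^n,\ldots,\lambda^{n+k+1}$.

The projectors $\Pi_n=\psi_n\chi_n^T/(\chi_n,\psi_n)$ satisfy $\Pi_{n+1}L_n=L_n\Pi_n$. Varying the equation for $\psi_n$ and multiplying it by $\chi_{n+1}^T$, we get
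\beq\label{dw}
\delta\log w_n=\tr(\Pi_nL_n^{-1}\delta L_n)+j_n-j_{n+1},\qquad j_n=\frac{(\chi_n,\delta\psi_n)}{(\chi_n,\psi_n)} .
\eeq
For $k\ge0$ put $\Xi_n^{(k)}=z^{-k-1}(\Pi_n-1/N)$, and define local flows and functionals by
\beq\label{flows}
\p_k\lambda^n=\res_{z=0}\diag\Xi_n^{(k)},\qquad H_k=-\sum_n\res_{z=0}z^{-k-1}\log w_n .
\eeq
The flow $\p_0$ is (\ref{eom}). The functional $H_0=-\sum_n\log(\alpha^n,\beta^n)$ is the Hamiltonian in (\ref{main}), up to a constant in the density. Lemma \ref{l:link} gives the zero curvature equations
\beq\label{zc}
\p_kL_n={\sf M}(\Xi_{n+1}^{(k)})L_n-L_n{\sf M}(\Xi_n^{(k)}).
\eeq

\begin{proposition}\label{p:flows}
The flows $\p_k$ commute, are linearly independent and conserve all $H_l$.
\end{proposition}

\begin{proof}
By (\ref{dw}) and (\ref{zc}), $\p_k\log w_n$ is a total difference. This proves conservation.

Suppose that $\delta L_n=Q_{n+1}L_n-L_nQ_n$ for all $n$, with Laurent series $Q_n(z)$. Then $V_n=\delta\Pi_n-[Q_n,\Pi_n]$ satisfies
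$$
V_{n+1}L_n=L_nV_n,\qquad V=(1-\Pi)V\Pi+\Pi V(1-\Pi).
$$
We have $L_n(1-\Pi_n)=O(1)$ and $\Pi_nL_n^{-1}=O(z)$. So the order in $z$ of the first summand increases with each step to the right, and that of the second increases with each step to the left. Consequently,
\beq\label{side}
\begin{array}{l}
(1-\Pi)V\Pi=0\ \mbox{ if the pole order of $Q_n$ is bounded as $n\to-\infty$},\\[2pt]
\Pi V(1-\Pi)=0\ \mbox{ if the pole order of $Q_n$ is bounded as $n\to+\infty$}.
\end{array}
\eeq
Both conditions hold for (\ref{zc}), so $\p_k\Pi=[{\sf M}(\Xi^{(k)}),\Pi]$. Now (\ref{YB}) gives
$$
[\p_k,\p_l]\lambda=\tfrac12\res_{z=0}\diag[\Xi^{(k)},\Xi^{(l)}]=0 .
$$

Finally, vary $\lambda^{n+k+1}$ alone. By (b), we can arrange that $\delta\Pi_{n+k}(0)\ne0$. We have $\delta\Pi_{n+k}=T\,\delta\Pi_n\,T^{-1}$, where $T=T_{n+k,n}=O(z^{-k})$ and $T^{-1}=O(1)$. Hence $\delta\Pi_n$ is not $O(z^{k+1})$. On the other hand, it is $O(z^k)$ by locality, and $\psi_n$ does not change. Thus $\delta\Pi_n=z^k\alpha^nq^T+\ldots$ with $q\ne0$. So $\p_k\lambda^n$ depends on $\lambda^{n+k+1}$, while the preceding flows do not.
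\end{proof}

\section{Hamiltonian structure}

\subsection{Hamiltonian operators}

Choose $r\ge2$ points $\mu_s$ such that $0,-\kappa,\mu_1,\bar\mu_1,\ldots,\mu_r,\bar\mu_r$ are distinct modulo periods, and nonzero constants $c_s$ with $\sum_sc_s=0$. These data are encoded in the odd elliptic function
\beq\label{h}
h(z)=\sum_sc_s\bigl(\zeta(\mu_s-z)+\zeta(\bar\mu_s-z)\bigr)=h_0+h_1z+h_2z^2+\ldots
\eeq
We write $v=P\xi$ if there are traceless matrices $Z_{s,n}$, called {\it potentials}, such that
\beq\label{P}
(Z_{s,n+1}-\xi^{n+1})L_n(\mu_s)=L_n(\mu_s)(Z_{s,n}+\xi^n),\qquad v^n=\sum_sc_s\diag Z_{s,n}.
\eeq
In terms of the covariant shifts $({\cal T}_sZ)_{n+1}=L_n(\mu_s)Z_nL_n^{-1}(\mu_s)$, this means that
$$
P=\sum_sc_s\,\diag\,(1-{\cal T}_s)^{-1}(1+{\cal T}_s).
$$
For finitely supported $\xi$, one solution of (\ref{P}) is
$Z_{s,m}=\sum_n{\rm sgn}(m-n)T_{mn}(\mu_s)\xi^nT_{nm}(\mu_s)$. It gives the kernel (\ref{main}). As with $\p_x^{-1}$, other solutions differ from it by constants of summation.

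Let $v_j=P\xi_j$, $j=1,2,3$, where the covectors and their potentials may depend on the point of the phase space. Let $\delta_j$ be the derivative along $v_j$. Following \cite{Dorfman}, we call $P$ {\it Hamiltonian} if, for all such data,
\begin{gather}
\tr(\xi_1^nv_2^n+\xi_2^nv_1^n)\simeq0,\label{skew}\\
J_n:=\sum_{\rm cyc}\tr\bigl((\delta_1\xi_2^n)\,v_3^n+\xi_3^n\,\delta_1v_2^n\bigr)\simeq0 .\label{jac}
\end{gather}
Here $f_n\simeq0$ means that $f_n=\varphi_{n+1}-\varphi_n$, where $\varphi_n$ is expressed through the data at the site $n$ and their variations, and vanishes together with the covectors and potentials. Condition (\ref{skew}) is skew-symmetry. Condition (\ref{jac}) says that the cyclic sum of $\langle{\rm Lie}_{v_1}\xi_2,v_3\rangle$ vanishes, which for gradients $\xi_j$ is the Jacobi identity. In this form the conditions apply at once to local, periodic and finitely supported potentials.

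\begin{theorem}\label{t:op}
The operators $P$ are Hamiltonian and pairwise compatible. If $h_0\ne0$, then $P$ is nondegenerate: at each point of the phase space, the solutions of (\ref{P}) with $v=0$ form a space of dimension at most $r(N^2-1)$.
\end{theorem}

\begin{proof}
Put $Z^\pm=Z\pm\xi$, so that (\ref{P}) reads $Z_{n+1}^-=L_nZ_n^+L_n^{-1}$ at $z=\mu_s$. For each $s$,
$$
2\tr(\xi_1Z_2+\xi_2Z_1)_n=\tr(Z_1^+Z_2^+)_n-\tr(Z_1^-Z_2^-)_n=\tr(Z_1^-Z_2^-)_{n+1}-\tr(Z_1^-Z_2^-)_n .
$$
Summation with the weights $c_s$ gives (\ref{skew}).

Put $\theta_j(z)=L_n^{-1}\delta_jL_n$. Differentiating (\ref{P}), we find in the same way
$$
2\tr\bigl((\delta_1\xi_2)Z_3+\xi_3\,\delta_1Z_2\bigr)_n
=\tr(Z_3^-\delta_1Z_2^-)_{n+1}-\tr(Z_3^-\delta_1Z_2^-)_n-\tr\bigl(\theta_1(\mu_s)[Z_2^+,Z_3^+]\bigr)_n .
$$
Therefore $2J_n\simeq-\Gamma_n$, where
$$
\Gamma_n=\sum_sc_s\sum_{\rm cyc}\tr\bigl(\theta_1(\mu_s)[Z_{2,s}^+,Z_{3,s}^+]\bigr)_n .
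$$
We must show that $\Gamma_n$ is a total difference. At each site put
$$
M_j=\sum_sc_sM_{\mu_s}[Z_{j,s}],\qquad
M_j^\pm=\sum_sc_sM_{\mu_s}[Z_{j,s}^\pm]=M_j\mp\tfrac12h\,\xi_j,
$$
$$
\Phi_n^\pm=\sum_s\res_{z=\mu_s}\frac{\tr(M_1^\pm[M_2^\pm,M_3^\pm])_n}{h(z)} .
$$
Since $\sum_sc_s=0$, we have $\sum_sc_s\diag Z_{j,s}^\pm=v_j$. So (\ref{l1}) yields
\beq\label{gauge}
L_n^{-1}M_{j,n+1}^-L_n=M_{j,n}^++\theta_j .
\eeq
Near $\mu_s$ the matrices $\theta_j$ are regular, while
$$
M_j^+=\frac{c_sZ_{j,s}^+}{2(z-\mu_s)}+O(1),\qquad \frac1h=-\frac{z-\mu_s}{c_s}+O((z-\mu_s)^2).
$$
When (\ref{gauge}) is substituted into $\Phi_{n+1}^-$, the terms with two or three factors $\theta_j$ have no residue. The remaining terms give
$$
\Phi_{n+1}^-=\Phi_n^+-\tfrac14\Gamma_n .
$$

Next, only the terms of odd degree in the covectors survive in $\Phi_n^+-\Phi_n^-$. The cubic term vanishes because diagonal matrices commute. Hence
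$$
\Phi_n^+-\Phi_n^-=-\sum_s\res_{z=\mu_s}\sum_{\rm cyc}\tr(\xi_1[M_2,M_3])_n .
$$
By (\ref{odd}), the function under the residue is elliptic and odd, with poles only at the points $\mu_s,\bar\mu_s$. The sum over $s$ is half the sum of all its residues, so it is zero. Thus $\Gamma_n=4(\Phi_n^--\Phi_{n+1}^-)$, which proves (\ref{jac}).

By (\ref{orth}), replacing $\mu_s$ by $\bar\mu_s$ only transposes $Z_s$. So a nonzero linear combination of the operators $P$ is an operator of the same form. This proves compatibility.

For the last statement, note that $\diag(L_n\xi^nL_n^{-1})$ is elliptic, with at most simple poles at $0$ and $-\kappa$. Up to an additive constant, it equals its residue at $0$ multiplied by $\zeta(z)-\zeta(z+\kappa)$. It follows that
$$
\sum_sc_s\bigl(L_n(\mu_s)\xi^nL_n^{-1}(\mu_s)\bigr)_{ii}=h_0\,\alpha_i^{n+1}\bigl((\beta^n)^T\xi^nL_n^{-1}(0)\bigr)_i .
$$
By (a), this linear map is injective on traceless diagonal matrices $\xi^n$. So the matrices $Z_{s,n}^-$ and the condition $v^{n+1}=0$ determine $\xi^n$, and then $Z_{s,n+1}^-$. The same argument with $L^{-1}\xi L$ works towards the left. A solution with $v=0$ is therefore determined by the $r$ traceless matrices $Z_{s,0}^-$.
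\end{proof}

The condition $h_0\ne0$ always holds for $r=2$, because $\zeta(z)-\zeta(z+\kappa)$ takes each value only at one pair of points $z,\bar z$.

\subsection{Hamiltonian form of the equations of motion}

\begin{theorem}\label{t:main}
Let $h_0=1$. For $\xi=\delta H_k/\delta\lambda$, equations (\ref{P}) have exactly one local solution, and it gives
\beq\label{ham}
P\,\frac{\delta H_k}{\delta\lambda}=\p_k\lambda+h_1\p_{k-1}\lambda+\ldots+h_k\p_0\lambda .
\eeq
In particular, the equations of motion (\ref{eom}) are Hamiltonian with respect to each of these operators:
$$
\dot\lambda=P\,\frac{\delta H_0}{\delta\lambda},\qquad H_0=-\sum_n\log\sum_{i=1}^N\alpha_i^n\beta_i^n .
$$
The integrals $H_0,H_1,\ldots$ are in involution and have linearly independent gradients.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:link} to the series $\Xi_n=\Pi_n(\mu)$. For finitely supported variations, (\ref{dw}) and (\ref{l3}) give
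$$
\sum_{k\ge0}\mu^k\,\delta H_k=\sum_n\tr\bigl((a^n-b^n)\,\delta\lambda^n\bigr).
$$
So the generating series of the gradients is the traceless part of $a^n-b^n$. By (\ref{l2}), the traceless parts of the matrices
\beq\label{pot}
Z_n(z)=2Y_n(z)-a^n-b^n,\qquad z=\mu_s,
\eeq
are potentials for it. Their coefficients in $\mu$ are local. By (\ref{MY}) and (\ref{h}),
$$
\sum_sc_s\diag Z_n(\mu_s)=\sum_sc_s\bigl(\zeta(\mu_s-\mu)-\zeta(\mu_s-\bar\mu)\bigr)\diag\Pi_n(\mu)=h(\mu)\diag\Pi_n(\mu).
$$
The traceless part of the coefficient of $\mu^k$ is (\ref{ham}).

For uniqueness, let $Z_n$ be local and traceless, with $Z_{n+1}L_n(\mu_s)=L_n(\mu_s)Z_n$. Then $Z_n=T_{nm}Z_mT_{mn}$ for all $m$. Taking $m$ far to the left and far to the right, we see that $Z_n$ depends on $\lambda^n$ only. Varying $\lambda^n$ and using (\ref{var}) for $L_{n-1}$, we get
$$
\delta Z_n=\bigl[M_0[\alpha p^T](\mu_s),\,Z_n\bigr],\qquad \alpha=\alpha^n,\quad p_i=\delta\lambda_i^n/\alpha_i .
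$$
Here $\lambda^{n-1}$ enters only through the ratios $\alpha_j/\alpha_i$. By (b), the ratios with $j\ne i$ and the constant $1$ are linearly independent functions of $\lambda^{n-1}$. Hence $Z_n$ commutes with all the matrices
$$
K_{ji}(\mu_s)E_{ji}+K_{ij}(\mu_s+\kappa)E_{ij},\qquad i\ne j,
$$
where $E_{ij}$ are the matrix units. Since $\phi(u,z)\phi(-u,z)=\wp(z)-\wp(u)$, the coefficients of the two combinations for $(i,j)$ and $(j,i)$ have determinant $\wp(\mu_s)-\wp(\mu_s+\kappa)$. It is nonzero by the assumptions on $\kappa$ and $\mu_s$. So $Z_n$ commutes with all $E_{ij}$, $i\ne j$, and $Z_n=0$.

The last assertion follows from (\ref{ham}), uniqueness and Proposition \ref{p:flows}.
\end{proof}

\subsection{Periodic chains}

On a closed chain all sums are finite. Let $\lambda_i^{n+\ell}=\lambda_i^n+\ell\kappa/N$, with $\ell$-periodic $\alpha^n,\beta^n$. Then $L_n$ is periodic and the phase space has dimension $\ell(N-1)$. Let $h_0=1$, and let ${\cal D}$ be the set of pairs $(v,\xi)$ satisfying (\ref{P}) with periodic $\xi$ and $Z$. Put ${\cal K}=\{v:(v,0)\in{\cal D}\}$. A potential for $\xi=0$ is determined by its value at one site, so $\dim{\cal K}\le r(N^2-1)$.

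\begin{proposition}
On an open dense set, ${\cal D}$ is a Dirac structure and the local leaf space of ${\cal K}$ is a Poisson manifold of rank at least $\ell(N-1)-2r(N^2-1)$. The flow (\ref{eom}) projects to the Hamiltonian flow of $H_0$ on it, and the $H_k$ project to commuting integrals.
\end{proposition}

\begin{proof}
The operator ${\cal T}=\oplus_s{\cal T}_s$ preserves the nondegenerate form $\sum_{s,n}c_s\tr(Z_{s,n}Z'_{s,n})$, where $n$ runs over a period. So $(1-{\cal T})Z=(1+{\cal T})\xi$ is solvable if and only if $\xi$ is orthogonal to $\ker(1-{\cal T})$, that is, annihilates ${\cal K}$. Hence $\dim{\cal D}=\ell(N-1)$.

On the open dense set where the ranks of these linear maps are locally constant, ${\cal D}$ is a subbundle and the potentials can be chosen analytically. It is maximal isotropic by (\ref{skew}) and integrable by (\ref{jac}), so it is a Dirac structure. For a Dirac structure with ${\cal K}$ of constant rank, ${\cal K}$ is integrable and its local leaf space carries the Poisson bracket $\{f,f'\}=df(v)$, where $(v,df')\in{\cal D}$ \cite{Courant}. Its corank is bounded by Theorem \ref{t:op}. The potentials (\ref{pot}) are local, hence periodic, so Theorem \ref{t:main} gives the remaining assertions.
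\end{proof}

\subsection{Brackets of arbitrary local functions}

The potentials of a single coordinate $\lambda_i^n$ are neither finitely supported nor periodic. So (\ref{jac}) does not imply the Jacobi identity for three coordinates on the infinite chain. We now compute the boundary term, and find a related bracket for which it vanishes.

For an index $A=(n_A,i)$ put
$$
\lambda_A=\lambda_i^{n_A},\qquad\Xi_n^A=T_{nn_A}E_{ii}T_{n_An},\qquad
\langle F\rangle_A=\res_{z=0}(F_{n_A})_{ii},\qquad\epsilon_{AB}={\rm sgn}(n_A-n_B).
$$
For any function $h$ regular at $z=0$, define
\beq\label{brh}
\{\lambda_A,\lambda_B\}_h=\epsilon_{AB}\res_{z=0}h\tr(\Xi^A\Xi^B).
\eeq
This bracket extends to functions of finitely many sites by the chain rule, and the sums $\sum_i\lambda_i^n$ are central. For $h$ given by (\ref{h}), it equals (\ref{main}) by the residue theorem.

\begin{proposition}
All flows $\p_k$ are derivations of all brackets (\ref{brh}). For $h=1$, the bracket satisfies the Jacobi identity for arbitrary functions of finitely many sites.
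\end{proposition}

\begin{proof}
If $\delta L_n=Q_{n+1}L_n-L_nQ_n$ for all $n$, then $\delta T_{mn}=Q_mT_{mn}-T_{mn}Q_n$, and so
\beq\label{dbr}
\delta\{\lambda_A,\lambda_B\}_h=\epsilon_{AB}\bigl(\langle[Q,h\Xi^B]\rangle_A+\langle[Q,h\Xi^A]\rangle_B\bigr).
\eeq
The matrix ${\sf M}_n^C={\sf M}(h\Xi_n^C)$ vanishes at $n=n_C$. Hence, by (\ref{l1}), the variation $\{\,\cdot\,,\lambda_C\}_h$ is of this form, with $Q_n^C={\rm sgn}(n-n_C){\sf M}_n^C$. Using (\ref{YB}), we get
$$
\begin{aligned}
\sum_{\rm cyc}\{\{\lambda_A,\lambda_B\}_h,\lambda_C\}_h
&=\sum_{\rm cyc}\epsilon_{AB}\epsilon_{AC}\bigl\langle[{\sf M}^C,h\Xi^B]-[{\sf M}^B,h\Xi^C]\bigr\rangle_A\\
&=-\tfrac12\res_{z=0}h^2\tr\bigl(\Xi^A[\Xi^B,\Xi^C]\bigr).
\end{aligned}
$$
Here we used that $\sum_{\rm cyc}\epsilon_{AB}\epsilon_{AC}=1$ unless the three sites coincide, in which case the trace vanishes. Since $(\Xi^A)^*=\Xi^A$, the trace is an odd elliptic function with poles only at $0$ and $-\kappa$. So the residue is zero for $h=1$.

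One can add $\pm\frac12h\Xi^B$ to $Q^B$ without changing the variation. The upper sign makes it regular at $z=0$ for $n\le n_B$, and the lower sign does so for $n\ge n_B$. Then (\ref{side}) gives
$$
\{\Pi,\lambda_B\}_h=[Q^B,\Pi]+\tfrac12h\,[[\Xi^B,\Pi],\Pi].
$$
The contribution of the last term to $\{\p_k\lambda_A,\lambda_B\}_h$ is symmetric in $A,B$. Therefore
$$
\{\p_k\lambda_A,\lambda_B\}_h+\{\lambda_A,\p_k\lambda_B\}_h
=\epsilon_{AB}\bigl(\langle[{\sf M}^B,\Xi^{(k)}]\rangle_A+\langle[{\sf M}^A,\Xi^{(k)}]\rangle_B\bigr).
$$
By (\ref{dbr}) and (\ref{YB}), this differs from $\p_k\{\lambda_A,\lambda_B\}_h$ by
$$
\tfrac12\epsilon_{AB}\res_{z=0}h\tr\bigl(\Xi^A[\Xi^{(k)},\Xi^B]+\Xi^B[\Xi^{(k)},\Xi^A]\bigr),
$$
which is zero by cyclicity of the trace.
\end{proof}

\subsection{Continuum limit}

Let $\lambda_i^n=y_i(n\eta)$ and $\kappa=\eta\to0$, so that $\sum_iy_i'=1$. (Any other nonzero constant is reduced to this one by rescaling $x$.) We assume $y_i'\ne0$ and choose the branches $\alpha_i,\beta_i=\sqrt\eta\,e_i(1+O(\eta))$, where $e_i^2=y_i'$. Write $\zeta_{ij}=\zeta(y_i-y_j)$ and $\wp_{ij}=\wp(y_i-y_j)$. Taylor expansion of (\ref{ab}) gives
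$$
\alpha_i\beta_i=\eta y_i'\Bigl(1+\frac{\eta^2}2F_i+O(\eta^4)\Bigr),\qquad
F_i=\frac{y_i'''}{3y_i'}-\frac{y_i''^{\,2}}{4y_i'^{\,2}}-\sum_{j\ne i}\bigl(y_j''\zeta_{ij}+y_j'^{\,2}\wp_{ij}\bigr).
$$
The leading term $y_i'-1/N$ in (\ref{eom}) is removed by passing to a moving frame. In the time $\eta^2t/2$, the limit is
\beq\label{ceq}
\dot y_i=y_i'\Bigl(F_i-\sum_jy_j'F_j\Bigr).
\eeq
This is the field analogue of the CKP pole equations. The arXiv version of \cite{Z22} has $\frac14y_i''$ in place of $\frac13y_i'''-\frac14y_i''^{\,2}/y_i'$; the expansion above corrects that term.

The Lax matrix becomes $L_n=1+\eta U+O(\eta^2)$, with
$$
U(z)=K(z)\circ ee^T=-U(-z)^T .
$$
Now $\bar z=-z$. We take the points $\pm\mu_s$ distinct modulo periods and normalize (\ref{h}) by $h_1=2\sum_sc_s\wp(\mu_s)=1$, so that $h=z+h_3z^3+\ldots$ With $\xi^n=\eta\,\xi(n\eta)$, equations (\ref{P}) turn into
\beq\label{cP}
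Z_s'=[U(\mu_s),Z_s]+2\xi,\qquad P\xi=\sum_sc_s\diag Z_s .
\eeq
Define series $\psi=e+\sum_{k\ge1}\psi_kz^k$ and $\rho=z^{-1}+\sum_{k\ge0}\rho_kz^k$ by
\beq\label{ric}
\psi'+\rho\psi=U\psi,\qquad(e,\psi_k)=0 .
\eeq
The coefficient of $z^k$ expresses $\psi_{k+1}+\rho_ke$ through the preceding terms. So the functionals $I_k=-\int\rho_k\,dx$ have local densities.

\begin{theorem}\label{t:cont}
The operators (\ref{cP}) are Hamiltonian, with total derivatives in place of total differences, and are pairwise compatible. Equation (\ref{ceq}) has the form $\dot y=P\,\delta H/\delta y$ with $H=\frac13(I_3-h_3I_1)$ and local potentials.
\end{theorem}

\begin{proof}
For fixed generic $z$ and $\mu$, the identities of Lemma \ref{l:link} are regular at $\eta=0$, so we may take their terms of order $\eta$. In particular, (\ref{gauge}) gives
$$
\delta_jU=M_j'+[M_j,U]+h\,\xi_j .
$$
From (\ref{cP}) we have $2\tr(\xi_1Z_2+\xi_2Z_1)=\tr(Z_1Z_2)'$, which is skew-symmetry, and
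$$
2\tr\bigl((\delta_1\xi_2)Z_3+\xi_3\,\delta_1Z_2\bigr)=\tr(Z_3\,\delta_1Z_2)'-\tr\bigl(\delta_1U\,[Z_2,Z_3]\bigr).
$$
So $2J\simeq-\Gamma$, where $\Gamma$ is defined as before with $\theta_j=\delta_jU$. For $\Phi=\sum_s\res_{\mu_s}h^{-1}\tr(M_1[M_2,M_3])$ we find, using (\ref{odd}),
$$
\Phi'=\sum_s\res_{z=\mu_s}\sum_{\rm cyc}\tr\bigl((h^{-1}\delta_1U-\xi_1)[M_2,M_3]\bigr)=-\tfrac14\Gamma .
$$
This proves the Jacobi identity. The normalization of $h$ was not used, so compatibility follows as in Theorem \ref{t:op}.

The projector $\Pi(z)=\psi(z)\psi(-z)^T/(\psi(z),\psi(-z))$ satisfies $\Pi'=[U,\Pi]$. As in (\ref{dw}), $\delta\rho$ equals $\tr(\Pi\,\delta U)$ up to a total derivative. Take $\Xi=\Pi(\mu)$ in Lemma \ref{l:link}. At $\eta=0$ the matrix $Y(0)$ is symmetric, so $a^n$ and $b^n$ have a common limit $a$. Put $\xi=\lim(a^n-b^n)/\eta$. The terms of order $\eta$ in (\ref{l2}) and (\ref{l3}) are
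$$
(Y-a)'=[U,Y-a]+\xi,\qquad -\tr(\Pi\,\delta U)(\mu)=\tr(\xi\,\delta y)+\tr(a\,\delta y)' .
$$
Thus, after taking traceless parts, $\xi$ is the generating series of the gradients of the $I_k$, and the matrices $2(Y(\mu_s)-a)$ are its local potentials. As in Theorem \ref{t:main},
\beq\label{cham}
\sum_k\mu^kP\,\frac{\delta I_k}{\delta y}=h(\mu)\diag\bigl(\Pi(\mu)-1/N\bigr).
\eeq

It remains to compute $G_i$ in the expansion $\Pi_{ii}(z)=y_i'(1+z^2G_i+O(z^4))$. Put
$$
l_i=\frac{y_i''}{2y_i'},\qquad S_i=\sum_{j\ne i}y_j'\zeta_{ij},\qquad q_{ij}=\zeta_{ij}^2-\wp_{ij}.
$$
We have $U=z^{-1}ee^T+U_0+zU_1+\ldots$, where $U_0$ and $U_1$ have zero diagonals and entries $e_ie_j\zeta_{ij}$ and $\frac12e_ie_jq_{ij}$. Equation (\ref{ric}) gives
$$
\rho_0=0,\qquad(\psi_1)_i=e_i(S_i-l_i),\qquad\psi_2=U_0\psi_1+U_1e-\psi_1'-\rho_1e .
$$
Hence, up to terms independent of $i$,
$$
G_i=2l_i'+l_i^2-2S_i'-\sum_{j\ne i}y_j''\zeta_{ij}+\Bigl[-S_i^2+\sum_{j\ne i}y_j'(2\zeta_{ij}S_j+q_{ij})\Bigr].
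$$
The addition theorem gives $2(\zeta_{ij}\zeta_{jk}+\zeta_{jk}\zeta_{ki}+\zeta_{ki}\zeta_{ij})=-(q_{ij}+q_{jk}+q_{ki})$ for distinct $i,j,k$. Together with $\sum_jy_j'=1$, it reduces the square bracket to
$$
-\sum_{j\ne i}y_j'(2y_i'+y_j')\wp_{ij}-\frac12\sum_{j\ne k}y_j'y_k'q_{jk}.
$$
Since $S_i'=\sum_{j\ne i}\bigl(y_j''\zeta_{ij}-y_j'(y_i'-y_j')\wp_{ij}\bigr)$, we conclude that $G_i-3F_i$ does not depend on $i$. The condition $\tr\Pi=1$ then gives $G_i=3(F_i-\sum_jy_j'F_j)$. By (\ref{cham}), the functional $I_3-h_3I_1$ generates the flow $\dot y_i=y_i'G_i$, which is three times (\ref{ceq}).
\end{proof}

\section{Conclusion}

We have shown that the equations for poles of elliptic families of solutions to the constrained Toda hierarchy are Hamiltonian for every $N\ge2$. The logarithm of the auxiliary function $g$ of \cite{Z22} turns out to be twice the Hamiltonian density. The Hamiltonian operators are compatible and are labelled by odd elliptic functions of the spectral parameter. The equations belong to an infinite hierarchy of commuting local Hamiltonian flows, and their continuum limit is Hamiltonian as well.

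We have not treated the degenerate families for which $\gamma=0$ or $\kappa$ lies in the period lattice. All the operators constructed here are nonlocal, and we do not know whether a local Hamiltonian structure exists for general $N$. The rank estimate for closed chains is informative only for long chains. In particular, it does not settle the separate question for the many-body system of \cite{KZ21}, which is the chain of period one.

\end{document}
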